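\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cC}{\mathcal{C}}

\title{The Eyral--Oka sextics seen from a triple point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Artal and Cogolludo proved, with computer assistance, that the two Galois-conjugate sextics with singularities $2\mathbb{E}_6+\mathbb{A}_5+\mathbb{A}_2$ have isomorphic fundamental groups, and that they become a complement-equivalent arithmetic Zariski pair when four lines are added.

We give a short proof by hand, which tells the embeddings apart by the local group of an $\mathbb{E}_6$ point. It also shows that one line is enough, and that the sextics themselves form an arithmetic Zariski pair, as Artal and Cogolludo conjectured.
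\end{abstract}

\maketitle

\section*{Introduction}

This note gives an elementary proof of the results of Artal and Cogolludo~\cite{AC} on the Eyral--Oka curves. The tools are the Zariski--van Kampen theorem, an action of the braid group $\BB_3$ on four letters, and the automorphisms of a torus knot group.

Two curves in $\PP^2$ form a \emph{Zariski pair}~\cite{Artal} if they have the same combinatorics (degrees of the components, topological types of the singular points, and distribution of the local branches among the components) while no homeomorphism of $\PP^2$ takes one to the other. The pair is \emph{arithmetic} if the equations are Galois conjugate, and \emph{complement-equivalent} if the complements are homeomorphic. Arithmetic pairs are hard to detect because the groups of conjugate curves have isomorphic profinite completions. They were first found by Artal, Carmona and Cogolludo~\cite{ACC07} in degree~12, and then by Shimada~\cite{Shimada} in degree~6.

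Up to projective equivalence there are two sextics with singularities $2\mathbb{E}_6+\mathbb{A}_5+\mathbb{A}_2$, see~\cite{OkaPho,Deg}. These curves, $\cC_+$ and $\cC_-$, are conjugate over $\mathbb{Q}(\sqrt3)$. Eyral and Oka~\cite{EO} conjectured that their complements have non-isomorphic fundamental groups. Let $L$ be the tangent line at the $\mathbb{A}_5$ point. Let $\mathcal{D}_\pm$ be the union of $\cC_\pm$, $L$, and the three lines joining that point to the other singular points. Artal and Cogolludo proved that
\begin{enumerate}
\item[(I)] $\pi_1(\PP^2\setminus\cC_+)\cong\pi_1(\PP^2\setminus\cC_-)$;
\item[(II)] $\mathcal{D}_+$ and $\mathcal{D}_-$ form a complement-equivalent arithmetic Zariski pair.
\end{enumerate}
Their proof of (I) is a Reidemeister--Schreier computation by machine. For (II) they refine the theorem of~\cite{ACC03} on the topological invariance of braid monodromy, and then compare Hurwitz orbits, again by machine, in a group of order~768. They conjectured that $\cC_+$ and $\cC_-$ already form a Zariski pair; to our knowledge this has remained open.

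We prove (I) directly, and we obtain (II) by proving that conjecture. The groups of the two sextics are quotients of a single group $G$ by \emph{different} subgroups, which an automorphism of $G$ exchanges. The local group of an $\mathbb{E}_6$ point maps onto $G$, so its two kernels are different as well. But, up to complex conjugation, all automorphisms of the local group are inner. Hence no homeomorphism can match these kernels.

Several ingredients come from earlier work. The affine equations, the observation that the two affine curves are isomorphic, the use of their real structure, and the plan of proving (I) by exchanging two central meridians are from~\cite{AC}. Degtyarev~\cite{Deg} used the symmetry of the sextics to compute their groups, and showed that these groups are generated by loops near an $\mathbb{E}_6$ point. He also proposed comparing them with a local group, namely that of the $\mathbb{A}_5$ point. The automorphisms of torus knot groups were determined by Schreier~\cite{Schreier}. What we add is an explicit model of $G$ and the comparison of the two kernels. No result of \cite{AC} or~\cite{Deg} is assumed in the proofs.

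Section~\ref{sec-curves} introduces the curves and shows that the affine complements are isomorphic. In Section~\ref{sec-group} we determine $G$ and deduce (I) as Corollary~\ref{cor-iso}. Section~\ref{sec-pairs} contains the proof of the conjecture, Theorem~\ref{thm-sextics}, and of (II), Theorem~\ref{thm-lines}.

\section{Equations of the Eyral--Oka curves}\label{sec-curves}

Throughout, $t=1-x^2$. In the affine coordinates of \cite[\S1]{AC}, the sextic $\cC_\pm$ has equation
\[
H_\pm(x,y)=y^2\Bigl(y+\frac t4\Bigr)^2+\frac12\Bigl(\frac{2r}{3}\,y+\frac{2r+3}{24}\,t\Bigr)^3=0,
\qquad r=\pm\sqrt3,
\]
and $L$ is the line at infinity. We take this as the definition. Both curves are real and invariant under $x\mapsto-x$. The terms of degree~6 show that $\cC_\pm$ meets $L$ at $Q=[0:1:0]$ and transversally at two more points. Since $\deg_yH_\pm=4$, the point $Q$ is double; it is the $\mathbb{A}_5$ point. For $\xi\in\CC$, let $L_\xi$ be the line $x=\xi$, which passes through~$Q$.

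Let $\cC\subset\CC^2$ be the curve defined by
\[
F(x,y)=(3y^2-t^2)^2-4(2y-t)^3 .
\]

\begin{prop}\label{prop-compl}
The polynomial automorphism $\psi_\pm(x,y)=\bigl(x,-(8y+t)/r\bigr)$ of $\CC^2$ maps $\cC_\pm\setminus L$ onto $\cC$. Hence, for every finite set $S\subset\CC$, the two curves $\cC_\pm\cup L\cup\bigcup_{\xi\in S}L_\xi$ have algebraically isomorphic complements.
\end{prop}

\begin{proof}
The pull-backs of $3y^2-t^2$ and $2y-t$ are $64y(y+\frac t4)$ and $-8(\frac{2r}3y+\frac{2r+3}{24}t)$. Thus $F\circ\psi_\pm=4096H_\pm$. Moreover, $\psi_\pm$ preserves each vertical line.
\end{proof}

Note that $\psi_\pm$ maps the non-vertical lines through the origin to the parabolas $y=s_\pm t+kx$, $k\in\CC$, where $s_\pm=\mp1/\sqrt3$.

\begin{lemma}\label{lem-roots}
The roots of $F$, as a polynomial in $y$, behave as follows.
\begin{enumerate}
\item There are four distinct roots if $x\neq0,\pm1$.
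\item As $x\to0$, one root tends to $\frac59$ and the others are $y=1+x^{2/3}+\cdots$. As $x\to\pm1$, one root tends to $\frac{32}9$ and the others are $y=\frac12t+\frac18t^{4/3}+\cdots$.
\item For real $x\ne0,\pm1$ there are two real roots $A<B$ and a conjugate pair $N,\bar N$, with $\operatorname{Im}N>0$.
\item As $x\to\infty$, two roots satisfy $y/t=s_++O(1/|x|)$ and two satisfy $y/t=s_-+O(1/|x|)$. For real $x$ the first two are $A$ and $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\neq0$, the substitution $y=ts$ turns $F=0$ into $J(s)=t$, where
\[
J(s)=\frac{4(2s-1)^3}{(3s^2-1)^2},\qquad
J'(s)=-\frac{24(2s-1)^2(s-1)^2}{(3s^2-1)^3}.
\]
The finite critical values of $J$ are $0$ and $1$, which gives~(1). The poles $s_\pm$ are double, and $J<0$ on the real axis near $s_+$, which gives~(4). Next, $F(0,y)=(y-1)^3(9y-5)$ and $F(\pm1,y)=y^3(9y-32)$. The quasi-homogeneous leading parts of $F$ at $(0,1)$ and at $(\pm1,0)$ are $4(y-1)^3-4x^2$ and $\frac1{16}t^4-32(y-\frac t2)^3$. This gives~(2). Finally, (3) follows from~(2), because the number of real roots is locally constant where the roots are distinct.
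\end{proof}

Thus $\cC$ has an $\mathbb{A}_2$ point over $x=0$, two $\mathbb{E}_6$ points $(\pm1,0)$, and no other singularities. In particular $\mathcal{D}_\pm=\cC_\pm\cup L\cup L_{-1}\cup L_0\cup L_1$. The roots $N,\bar N,B$ are cyclically permuted around $x=0$, and $N,\bar N,A$ around $x=1$, so $\cC$ and $\cC_\pm$ are irreducible.

\section{The fundamental groups}\label{sec-group}

Let $G=\pi_1(\CC^2\setminus\cC)$. Choose $R\gg1$ and $M\gg R^2$, and base every vertical fiber over $|x|\le R$ at $y=iM$. Let $\mathbb{F}$ be the free fundamental group of the fiber of $\CC^2\setminus\cC$ over a point of the interval $(0,1)$. The leading coefficient of $F$ in $y$ is constant, so the Zariski--van Kampen theorem~\cite{vK} applies. It says that $G$ is the quotient of $\mathbb{F}$ by the relations $\mu(g)=g$, $g\in\mathbb{F}$, where $\mu$ runs over the monodromies along a set of generators of $\pi_1(\{|x|\le R\}\setminus\{0,\pm1\})$. Meridians are counterclockwise, and paths are composed from left to right.

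\subsection{Real fibers and a presentation}

Near each end of $(0,1)$, three roots form a small, almost equilateral triangle whose real vertex points to the right (Figure~\ref{fig}). Enclose it in a small circle. For $j\in\ZZ$, define a meridian whose tail goes straight from $iM$ to the top of the circle, follows the circle while the argument varies from $\pi/2$ to $(2-j)2\pi/3$, and then goes inwards to a vertex. The product of the meridians with indices $j,j+1,j+2$ is the circle. A clockwise rotation of the triangle by $2\pi/3$ raises every index by one.

Call these meridians $h_j$ near $x=0$ and $g_j$ near $x=1$. The meridian of the fourth root, with a straight tail, is called $m$ near $x=0$ and $n$ near $x=1$. Transport all of them to $\mathbb{F}$ along $(0,1)$, and put
\[
(a,b,c,d)=(g_1,g_2,g_3,g_4),\qquad \alpha=abc,\qquad \beta=cba .
\]
Then $a,b,c,n$ is a basis of $\mathbb{F}$. Since $g_jg_{j+1}g_{j+2}=\alpha$ for all $j$, we have $g_{j+3}=\alpha^{-1}g_j\alpha$.

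\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.9,root/.style={circle,fill,inner sep=1.5pt}]
\begin{scope}
\draw[gray,dashed] (-3.2,0)--(1.8,0);
\node[above] at (-.5,2.6) {$iM$};
\draw (-.5,2.6)--(-2.6,0); \node at (-1.9,1.35) {$m$};
\draw (-.5,2.6) .. controls (-1.4,1) and (-1.7,-.7) .. (-.5,-.87);
\node at (-1.55,-.55) {$h_0$};
\draw (-.5,2.6)--(-.5,.87); \node at (-.2,1.4) {$h_1$};
\draw (-.5,2.6) .. controls (.4,2) and (1,1) .. (1,0);
\node at (1,1.4) {$h_2$};
\node[root,label=below:{$A$}] at (-2.6,0) {};
\node[root,label=below:{$B$}] at (1,0) {};
\node[root,label=below:{$N$}] at (-.5,.87) {};
\node[root,label=right:{$\bar N$}] at (-.5,-.87) {};
\end{scope}
\begin{scope}[xshift=5cm]
\draw[gray,dashed] (-1.8,0)--(3.6,0);
\node[above] at (-.5,2.6) {$iM$};
\draw (-.5,2.6)--(3,0); \node at (1.65,1.35) {$n$};
\draw (-.5,2.6) .. controls (-1.4,1) and (-1.7,-.7) .. (-.5,-.87);
\node at (-1.55,-.55) {$g_0$};
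\draw (-.5,2.6)--(-.5,.87); \node at (-.22,1.3) {$g_1$};
\draw (-.5,2.6)--(1,0); \node at (1,.65) {$g_2$};
\node[root,label=below:{$B$}] at (3,0) {};
\node[root,label=below:{$A$}] at (1,0) {};
\node[root,label=below:{$N$}] at (-.5,.87) {};
\node[root,label=right:{$\bar N$}] at (-.5,-.87) {};
\end{scope}
\end{tikzpicture}
\caption{Tails of the meridians, up to homotopy, near $x=0$ (left) and near $x=1$ (right).}\label{fig}
\end{figure}

\begin{prop}\label{prop-pres}
One has
\[
G=\langle a,b,c\mid aca=cac,\ \ \alpha a=b\alpha,\ \ \alpha b=c\alpha,\ \ \beta c=b\beta,\ \ \beta b=a\beta\rangle .
\]
In this group $n=aca^{-1}$, and $g\mapsto\alpha g\alpha^{-1}$ acts by $a\mapsto b\mapsto c\mapsto d\mapsto a$.
\end{prop}

\begin{proof}
Over the whole interval $(0,1)$, the only root in the open upper half-plane is $N$. A simple tail in that half-plane is therefore determined up to homotopy by its end point and, if the end point is real, by the side on which it passes~$N$. Hence $h_1=a$, $h_2=n$ and $ma=ab$. The loop around all four roots is $mh_0h_1h_2=abcn$, so
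\begin{equation}\label{eq-change}
(h_1,\,m,\,h_0)=(a,\,aba^{-1},\,aca^{-1}).
\end{equation}

The roots depend only on $u=x^2$. By Lemma~\ref{lem-roots}(2), the clockwise monodromies around $u=0$ and $u=1$ are
\[
\mu_0\colon h_j\mapsto h_{j+1},\ m\mapsto m,\qquad\qquad
\mu_1\colon g_j\mapsto g_{j+4},\ n\mapsto n .
\]
Those around $x=0,1,-1$ are then $\mu_0^2$, $\mu_1$ and $\mu_0\mu_1\mu_0^{-1}$.

The relations of $\mu_0^2$ are $h_2=h_0$ and $h_0h_1h_0=h_1h_0h_1$, that is, $n=aca^{-1}$ and $aca=cac$. Modulo these, $\mu_0$ exchanges $h_0$ with $h_1$ and fixes $m$. By~\eqref{eq-change} it agrees, up to an inner automorphism, with the involution $\iota$ that exchanges $a$ with $c$ and fixes~$b$.

The relations of $\mu_1$ are $g_{j+4}=g_j$, that is, $\alpha g_j=g_{j+1}\alpha$. Those with $j=1,2$ suffice, because $\mu_1$ fixes $\alpha$. The relations of $\mu_0\mu_1\mu_0^{-1}$ are their images under $\mu_0$, or equivalently under $\iota$, and $\iota(\alpha)=\beta$.
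\end{proof}

\subsection{The two meridians at infinity}

Put
\[
\lambda_-=bc,\qquad \lambda_+=dn,\qquad z_\pm=(\lambda_-\lambda_+)^2\lambda_\pm^{-1}.
\]

\begin{lemma}\label{lem-infty}
The map $\psi_\pm$ identifies $\pi_1(\PP^2\setminus\cC_\pm)$ with the quotient of $G$ by the normal closure $Z_\pm$ of $z_\pm$.
\end{lemma}

\begin{proof}
Putting $L$ back kills exactly the normal closure of one of its meridians. So it suffices to show that $z_\pm^{-1}$ corresponds to such a meridian.

Move $x$ past $1$ along a small counterclockwise half-circle. The triangle turns by $4\pi/3$, and we see the right half of Figure~\ref{fig} again, with $g_2,g_3,g_4$ in place of $g_0,g_1,g_2$. Continue along the real axis to $x=R$. The tails of $g_4$ and $n$ stay in the upper half-plane, to the right of~$N$. By Lemma~\ref{lem-roots}(4), $\lambda_+$ becomes the loop around the two roots near $s_+t>0$. Since $\lambda_-\lambda_+$ surrounds all the roots, $\lambda_-$ becomes the loop around the two roots near $s_-t<0$.

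Use the coordinate $s=y/t$. There is $k>0$ such that, for large $|x|$, all roots lie within $k/|x|$ of $s_+$ or $s_-$. We may assume $R\gg k$. Let $\Pi$ be the $s$-plane minus the two disks $|s-s_\pm|\le k/R$. The product $\{|x|=R\}\times\Pi$ misses $\cC$. Its fundamental group is $\langle\kappa\rangle\times\langle\lambda_-,\lambda_+\rangle$, where $\kappa$ is the counterclockwise circle $|x|=R$. Consider two lifts of this circle.

Along the lift $y=iM$, the point $s=iM/t$ turns twice clockwise around both disks. This lift is contractible in $\CC^2\setminus\cC$, so $\kappa=(\lambda_-\lambda_+)^2$ in $G$.

Along the lift $y=s_\pm t+2kx$, the point $s=s_\pm+2kx/t$ turns once clockwise around the disk at $s_\pm$. So this lift is freely homotopic to $\kappa\lambda_\pm^{-1}=z_\pm$. Its preimage under $\psi_\pm$ lies on a projective line, whose part $|x|\ge R$ is a disk that misses $\cC_\pm$ and meets $L$ once, transversally. The preimage is therefore the inverse of a meridian of~$L$.
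\end{proof}

\subsection{A model of the group}

Let $\BB_3=\langle\sigma,\tau\mid\sigma\tau\sigma=\tau\sigma\tau\rangle$. With $\Delta=\sigma\tau\sigma$ and $\delta=\tau\sigma$, one has $\Delta\sigma=\tau\Delta$, $\Delta\tau=\sigma\Delta$ and $\BB_3=\langle\Delta,\delta\mid\Delta^2=\delta^3\rangle$. This group acts on $\{1,2,3,4\}$, on the left, by
\[
\sigma\mapsto(1\,3\,2),\qquad\tau\mapsto(2\,3\,4),\qquad\text{so that}\qquad
\Delta\mapsto(1\,4)(2\,3),\qquad\delta\mapsto(1\,4\,2).
\]
Let $W=(\ZZ/2)^4\rtimes\BB_3$, where $(\ZZ/2)^4$ has basis $v_1,\dots,v_4$ and $\gamma v_j\gamma^{-1}=v_{\gamma(j)}$ for $\gamma\in\BB_3$. The elements $\Delta^2$ and $w=v_1v_2v_3v_4$ are central in~$W$.

\begin{lemma}\label{lem-rho}
There is a homomorphism $\rho\colon G\to W$ with
\[
a\mapsto v_1\sigma,\qquad b\mapsto v_2\tau,\qquad c\mapsto v_3\sigma .
\]
It satisfies $\rho(z_-)=\Delta^2$ and $\rho(z_+)=w\Delta^2$. In particular, $Z_+\neq Z_-$.
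\end{lemma}

\begin{proof}
One finds $\alpha\mapsto v_4\Delta$ and $\beta\mapsto v_1\Delta$. The two sides of each relation in Proposition~\ref{prop-pres} then have a common image. In order, these images are
\[
v_1\sigma^3,\qquad \Delta\sigma,\qquad v_3v_4\Delta\tau,\qquad v_1v_2\Delta\sigma,\qquad v_1v_3\Delta\tau .
\]
The images of $\lambda_-,\lambda_-^2,\lambda_-^3$ are $v_2v_4\delta$, $v_1v_4\delta^2$ and $\Delta^2$. The element $\lambda_-\lambda_+=abc\cdot aca^{-1}=abac$ has image $v_2v_3\delta^2=w\rho(\lambda_-)^2$. Hence $\rho(\lambda_+)=w\rho(\lambda_-)$, and the values of $\rho(z_\pm)$ follow. Finally, $\rho(Z_-)=\langle\Delta^2\rangle$ does not contain $w\Delta^2$.
\end{proof}

Section~\ref{sec-pairs} needs nothing more. For the isomorphism of the groups, we show that $\rho$ is faithful. Let $E\cong(\ZZ/2)^3$ be the group of products of an even number of the~$v_j$.

\begin{thm}\label{thm-group}
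The homomorphism $\rho$ identifies $G$ with the subgroup of index two of $W$ formed by the words of even length in $v_1,\dots,v_4,\sigma^{\pm1},\tau^{\pm1}$.
\end{thm}

\begin{proof}
Put $e=a^{-1}c$, $f=ca^{-1}$ and $\varepsilon=\beta^{-1}\alpha$. We show that they generate a normal subgroup of order at most~8.

The relation $aca=cac$ gives $cac^{-1}=ea$ and $c^{-1}ac=af$. So the relations $\alpha a=b\alpha$ and $\beta b=a\beta$ become
\begin{equation}\label{eq-bab}
abea=bab=afba .
\end{equation}
Thus $beb^{-1}=f$. Also $e\in\langle a,b\rangle$, so $a$ and $b$ generate $G$.

The element $\beta\alpha$ commutes with $a$ and $b$, so it is central. Hence $\beta$ commutes with $\alpha$, and conjugation by $\varepsilon$ equals conjugation by $\alpha^2$. It exchanges $a$ with $c$ and $b$ with~$d$, and $\varepsilon^2$ is central. Conjugating $abc$ and $cba$ by $\alpha^{\pm1}$ gives $\alpha=bcd=dab$ and $\beta=dcb=bad$. Therefore
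\[
\varepsilon=(bcd)(bad)^{-1}=bfb^{-1},\qquad
\varepsilon=(dcb)^{-1}(dab)=b^{-1}e^{-1}b .
\]
We also have $afa^{-1}=c^{-1}aca^{-1}$ and $a\varepsilon a^{-1}=ac^{-1}\varepsilon$. Altogether, conjugation acts as follows:
\begin{equation}\label{eq-action}
\begin{aligned}
\text{by }b:&\qquad e\mapsto f,&& f\mapsto\varepsilon,&&\varepsilon\mapsto e^{-1};\\
\text{by }a:&\qquad e\mapsto f,&& f\mapsto e^{-1}f,&&\varepsilon\mapsto f^{-1}\varepsilon .
\end{aligned}
\end{equation}

The first row gives $\varepsilon^{-1}=b^3\varepsilon b^{-3}=b^3d^{-3}\varepsilon$, so $b^3=\varepsilon^{-2}d^3$ commutes with $d$. Conjugating $aca=cac$ by $\alpha$ gives $bdb=dbd$, whence $d^3=(bd)b^3(bd)^{-1}=b^3$. Thus $\varepsilon^2=1$. The conjugates $e$, $f$, $e^{-1}f$ of $\varepsilon$ also have square $1$, so $e$ and $f$ commute. Conjugating by $b$, we see that $e,f,\varepsilon$ commute pairwise. They generate a subgroup $E_0$ of order at most~8, which is normal by~\eqref{eq-action}.

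Now $\rho$ sends $e,f,\varepsilon$ to $v_1v_2,\,v_1v_3,\,v_1v_4$, so it maps $E_0$ isomorphically onto $E$. By~\eqref{eq-bab}, the generators $a,b$ of $G/E_0$ satisfy $aba=bab$, so the induced map $G/E_0\to\BB_3$ is an isomorphism too. Hence $\rho$ is injective and its image has index two. This image consists of even words.
\end{proof}

\begin{cor}\label{cor-iso}
There is an automorphism of $G$ exchanging the central elements $z_+$ and $z_-$. Consequently $\pi_1(\PP^2\setminus\cC_+)\cong\pi_1(\PP^2\setminus\cC_-)$.
\end{cor}

\begin{proof}
Since $(v_1v_2\Delta)^2=w\Delta^2=(w\delta)^3$, the assignment
\[
v_j\mapsto v_j,\qquad\Delta\mapsto v_1v_2\Delta,\qquad\delta\mapsto w\delta
\]
defines an involution of $W$. It preserves the parity of words, hence $G$, and it exchanges $\Delta^2$ with $w\Delta^2$. Apply Lemma~\ref{lem-infty}.
\end{proof}

\begin{rem}
The description of $G$ in \cite[\S2]{AC} can be read off from the model. The derived group $\BB_3'$ is free on $X=\tau\sigma^{-1}$ and $Y=\sigma X^{-1}\sigma^{-1}$. These braids act as $(1\,3)(2\,4)$ and $(1\,4)(2\,3)$, and they satisfy $\sigma Y\sigma^{-1}=YX$ and $[Y,X]=YXY^{-1}X^{-1}=\sigma^6\Delta^{-2}$. Put
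\[
\mathsf g=v_1\sigma,\qquad \mathsf a=v_1v_3,\qquad \mathsf b=v_2v_3,\qquad
\mathsf x=wX,\qquad \mathsf y=\mathsf bY .
\]
Then $\mathsf g$ is a meridian, $G=G'\rtimes\langle\mathsf g\rangle$, and
\[
G'=E\rtimes\BB_3'=\bigl(\langle\mathsf x,\mathsf y\rangle\times\langle w\rangle\bigr)\rtimes\langle\mathsf a,\mathsf b\rangle,
\]
with $[\mathsf x,\mathsf a]=[\mathsf y,\mathsf b]=1$ and $[\mathsf x,\mathsf b]=[\mathsf y,\mathsf a]=w$. Conjugation by $\mathsf g$ sends $\mathsf x,\mathsf y,\mathsf a,\mathsf b$ to $\mathsf y^{-1},\mathsf{yxb},\mathsf b,\mathsf{ab}$. Finally, $[\mathsf y,\mathsf x]=z_+^{-1}\mathsf g^6$, and the center of $G$ is $\langle z_+,w\rangle$.
\end{rem}

\section{Zariski pairs and local groups}\label{sec-pairs}

\subsection{The kernel at a triple point}

Let $U$ be a small ball centered at the $\mathbb{E}_6$ point $P=(1,0)$ of $\cC$. By the conic structure of singularities~\cite{Milnor}, $T=\pi_1(U\setminus\cC)$ is the group $\langle p,q\mid p^3=q^4\rangle$ of the $(3,4)$ torus knot, and the inclusion of a smaller concentric ball induces an isomorphism. We recall the proof of the following classical fact.

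\begin{lemma}[Schreier~\cite{Schreier}]\label{lem-schreier}
An automorphism $\varphi$ of $T$ that acts trivially on $H_1(T)\cong\ZZ$ is inner.
\end{lemma}

\begin{proof}
The center of $T$ is $\langle p^3\rangle=\langle q^4\rangle$, and the quotient is $\ZZ/3*\ZZ/4$. Torsion elements of a free product are conjugate into the factors. So, after composing with an inner automorphism, $\varphi(p)=p^k$ and $\varphi(q)=uq^lu^{-1}$, where either $u=1$ or the reduced word of $u$ in $\ZZ/3*\ZZ/4$ begins with a power of $q$ and ends with a power of~$p$. In the second case, work in the free product. Alternating products of non-trivial powers of $\varphi(p)$ and $\varphi(q)$ involve no cancellation, so none equals $q$. This contradicts surjectivity. Hence $u=1$, and the action on $H_1(T)$ forces $k=l=1$.
\end{proof}

\begin{thm}\label{thm-sextics}
There is no homeomorphism $(\PP^2,\cC_+)\to(\PP^2,\cC_-)$.
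\end{thm}

\begin{proof}
Both maps $\psi_\pm$ fix $P$, and they identify the local group of $\cC_\pm$ at $P$ with $T$. Let $K_\pm$ be the kernel of the homomorphism
\[
T\longrightarrow G\longrightarrow G/Z_\pm=\pi_1(\PP^2\setminus\cC_\pm)
\]
induced by inclusion. The first arrow is the same for both signs. It is onto, because the generators $a,b,c$ lie in $U$ apart from a common tail. Since $Z_+\neq Z_-$ by Lemma~\ref{lem-rho}, we get $K_+\neq K_-$.

Suppose that a homeomorphism $\Phi$ exists. It preserves the topological types of the singular points, so $\Phi(P)=(\pm1,0)$. Composing with $x\mapsto-x$ if necessary, we may assume $\Phi(P)=P$. Restricted to a small neighborhood of $P$, the map $\Phi$ induces a homomorphism $\varphi\colon T\to T$, defined up to conjugation. It is an automorphism, since $\Phi^{-1}$ induces its inverse up to conjugation. A loop is contractible in $\PP^2\setminus\cC_+$ exactly when its image is contractible in $\PP^2\setminus\cC_-$. Hence $\varphi(K_+)=K_-$.

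Complex conjugation preserves $\cC_-$, fixes $P$ and reverses meridians. Composing with it if necessary, we may assume that $\varphi$ acts trivially on $H_1(T)$. By Lemma~\ref{lem-schreier}, $\varphi$ is inner. As $K_+$ is normal, $K_-=\varphi(K_+)=K_+$, a contradiction.
\end{proof}

Galois conjugation preserves degrees and embedded resolution graphs, hence the combinatorics. So $\cC_+$ and $\cC_-$ form an arithmetic Zariski pair.

\begin{thm}\label{thm-lines}
For every finite set $S\subset\mathbb{Q}$, the two curves
\[
\cC_\pm\cup L\cup\bigcup_{\xi\in S}L_\xi
\]
form an arithmetic Zariski pair with algebraically isomorphic complements. This applies in particular to $\mathcal{D}_\pm$, where $S=\{-1,0,1\}$, and to the curves $\cC_\pm\cup L$ of degree~$7$.
\end{thm}

\begin{proof}
The curves are Galois conjugate, and their complements are isomorphic by Proposition~\ref{prop-compl}. A homeomorphism of $\PP^2$ taking one to the other matches their irreducible components. It preserves their degrees, which can be read in $H_2(\PP^2;\ZZ)$. It would therefore take $\cC_+$ to $\cC_-$, contrary to Theorem~\ref{thm-sextics}.
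\end{proof}

\subsection{Final remarks}

The proof of Theorem~\ref{thm-sextics} needs the homeomorphism to be defined at $P$. It does not decide whether $\PP^2\setminus\cC_+$ and $\PP^2\setminus\cC_-$ are homeomorphic.

Ren and Shustin~\cite{RS} ask for irreducible curves with homeomorphic embeddings that are not related by equisingular deformation and complex conjugation. Among their candidates are maximizing sextics with isomorphic groups. Theorem~\ref{thm-sextics} rules out the Eyral--Oka pair.

\begin{thebibliography}{99}

\bibitem{Artal} E.~Artal Bartolo, \emph{Sur les couples de Zariski}, J. Algebraic Geom. \textbf{3} (1994), 223--247.

\bibitem{ACC03} E.~Artal Bartolo, J.~Carmona Ruber and J.I.~Cogolludo-Agust\'in, \emph{Braid monodromy and topology of plane curves}, Duke Math. J. \textbf{118} (2003), 261--278.

\bibitem{ACC07} E.~Artal Bartolo, J.~Carmona Ruber and J.I.~Cogolludo-Agust\'in, \emph{Effective invariants of braid monodromy}, Trans. Amer. Math. Soc. \textbf{359} (2007), 165--183.

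\bibitem{AC} E.~Artal Bartolo and J.I.~Cogolludo-Agust\'in, \emph{Some open questions on arithmetic Zariski pairs}, in: Singularities in Geometry, Topology, Foliations and Dynamics, Springer, 2017; arXiv:1506.05345.

\bibitem{Deg} A.~Degtyarev, \emph{Fundamental groups of symmetric sextics}, J. Math. Kyoto Univ. \textbf{48} (2008), 765--792; arXiv:0803.3219.

\bibitem{EO} C.~Eyral and M.~Oka, \emph{Fundamental groups of the complements of certain plane non-tame torus sextics}, Topology Appl. \textbf{153} (2006), 1705--1721.

\bibitem{vK} E.R.~van Kampen, \emph{On the fundamental group of an algebraic curve}, Amer. J. Math. \textbf{55} (1933), 255--260.

\bibitem{Milnor} J.~Milnor, \emph{Singular points of complex hypersurfaces}, Ann. of Math. Studies \textbf{61}, Princeton University Press, 1968.

\bibitem{OkaPho} M.~Oka and D.T.~Pho, \emph{Classification of sextics of torus type}, Tokyo J. Math. \textbf{25} (2002), 399--433.

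\bibitem{RS} P.~Ren and E.~Shustin, \emph{Anti-Zariski pairs}, arXiv:2606.20268 (2026).

\bibitem{Schreier} O.~Schreier, \emph{\"Uber die Gruppen $A^aB^b=1$}, Abh. Math. Sem. Univ. Hamburg \textbf{3} (1924), 167--169.

\bibitem{Shimada} I.~Shimada, \emph{On arithmetic Zariski pairs in degree $6$}, Adv. Geom. \textbf{8} (2008), 205--225.

\end{thebibliography}

\end{document}
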